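\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\wH}{\widetilde{H}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{conj}[lemm]{Conjecture}
\newtheorem*{MainThm*}{Main Theorem}
\theoremstyle{definition}
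\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\title[Constant cycle subvarieties and twisted sheaves]{Constant cycle subvarieties of moduli spaces of twisted sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C25, 14D20, 14F22, 14J28, 14J42}
\keywords{Projective hyperk\"ahler manifolds, zero-cycles, Lagrangian subvarieties, twisted sheaves}

\begin{document}

\begin{abstract}
We study zero-cycles on hyperk\"ahler manifolds which are birational to moduli spaces of twisted sheaves on K3 surfaces.
We prove Voisin's conjecture on constant cycle subvarieties and O'Grady's conjecture on Lagrangian coverings for all such manifolds, except when the Mukai lattice has a specific degenerate form at some prime.
In particular both conjectures hold for manifolds of $\mathrm{K3}^{[n]}$-type of Picard number at least~4 whose N\'eron--Severi form has rank at least~2 modulo every prime.
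\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A subvariety of a smooth complex projective variety is constant cycle if any two of its points are rationally equivalent in the ambient variety.
In this paper we construct families of such subvarieties, of the largest possible dimension, on hyperk\"ahler (HK) manifolds which are birational to moduli spaces of twisted sheaves on K3 surfaces.
Every projective manifold of $\mathrm{K3}^{[n]}$-type with Picard number at least~4 is birational to a moduli space of this kind.
The construction begins on a different moduli space, one with a Lagrangian fibration, and carries its torsion multisections to the given manifold in finitely many steps.
The K3 surface and the Brauer class change along the way.

Our aim is to prove new cases of two conjectures about a projective HK manifold $X$ of dimension $2n$.

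\begin{conj}[{Voisin, \cite[Conjecture 0.4]{Voi16}}]\label{conj:V}
For each $0\le i\le n$ there is a subvariety of $X$ of codimension $i$ which is swept out by $i$-dimensional constant cycle subvarieties.
\end{conj}

\begin{conj}[O'Grady, see~\cite{Voi22a}]\label{conj:OG}
The manifold $X$ is swept out by a family of Lagrangian subvarieties.
\end{conj}

The first underlies Voisin's proposed splitting of the Bloch--Beilinson filtration on $\CH_0(X)$.
The second asks for a substitute for Lagrangian fibrations, which can only exist when $\NS(X)$ contains a non-zero isotropic class.

\subsection{Known cases}\label{subsec:known}

Here are the cases closest to ours.
\begin{enumerate}[(a)]
\item\label{known:hilb} Let $X=S^{[n]}$, with $S$ a K3 surface. One gets Conjecture~\ref{conj:V} by constraining $i$ of the $n$ points to lie on rational curves, and Conjecture~\ref{conj:OG} from products of $n$ moving curves.
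\item\label{known:moduli} Let $X$ be a moduli space of stable objects on an untwisted K3 surface $S$. By work of O'Grady~\cite{OG13}, Voisin~\cite{Voi15} and Shen--Yin--Zhao~\cite{SYZ20}, the second Chern class of such an object is a sum of $n$ points, up to a multiple of the Beauville--Voisin class. Together with a theorem of Marian--Zhao~\cite{MZ20}, this reduces both conjectures to Case~\ref{known:hilb}.
\item\label{known:fibr} Let $X$ have a Lagrangian fibration. Conjecture~\ref{conj:OG} is clear, and Lin~\cite{Lin20} proved Conjecture~\ref{conj:V} for $i=n$.
\end{enumerate}
For further results see~\cite{Voi16,Voi22b} (manifolds attached to cubic fourfolds, among others), \cite{CMP24} (the case $i=1$) and~\cite{KLM19}.

The argument in Case~\ref{known:moduli} rests on comparing a vector bundle with a trivial bundle.
If $\alpha$ is a non-trivial Brauer class on $S$ there are no $\alpha$-twisted line bundles, and there may be no rigid objects at all.
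Chen--Li--Zhang~\cite{CLZ24} have extended the filtration of~\cite{SYZ20} to the twisted setting.
What we supply is a replacement for the trivial bundle.

\subsection{Statement of the main result}\label{subsec:main}

Let $X$ be a projective HK manifold of $\mathrm{K3}^{[n]}$-type, with $n\ge2$.
Markman~\cite[Section 9]{Mar11} attaches to $X$ an even unimodular lattice $\wH(X)$ of signature $(4,20)$ with a weight two Hodge structure, and a primitive vector $v$ of square $2n-2$, such that $H^2(X;\ZZ)=v^\perp$.
Let $N\subset \wH(X)$ be the sublattice of classes of type $(1,1)$.
It has signature $(2,\rho(X)-1)$, and $\NS(X)=v^\perp\cap N$.
By~\cite[Proposition 4.1]{Huy17}, $X$ is birational to a moduli space of twisted sheaves on a K3 surface if and only if $N$ is isotropic, i.e., contains a non-zero vector of square~$0$.
By Meyer's theorem this always holds if $\rho(X)\ge4$.

Suppose that $N$ is isotropic.
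We let $N^\flat\subset N$ be the subgroup generated by the vectors of square $-2$ and by the vectors which are orthogonal to some non-zero isotropic vector of $N$.

\begin{MainThm*}
Let $X$ be a projective HK manifold of $\mathrm{K3}^{[n]}$-type such that $N$ is isotropic and $v\in N^\flat$.
Then Conjectures~\ref{conj:V} and~\ref{conj:OG} hold for $X$.
\end{MainThm*}

More precisely, we produce a K3 surface $S$ and a generically finite correspondence between $X$ and $S^n$ which respects the symplectic forms and rational equivalence (Definition~\ref{def:dec}).
Thus $X$ also has a surface decomposition, as conjectured in~\cite{Voi22b}.

For most lattices $N^\flat=N$.
Let $b$ be the bilinear form of $N$ divided by the greatest common divisor of its values.
We call a prime $p$ \emph{exceptional} if $b(x,x)\equiv c\,\ell(x)^2\pmod p$ for some $c\in\FF_p^\times$ and some non-zero linear form $\ell$ on $N/pN$.
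For $p$ odd this means that $b$ has rank $1$ modulo $p$, and for $p=2$ that $b$ is odd.

\begin{coro}\label{cor:lattice}
Suppose that $N$ is isotropic, and that $\NS(X)\otimes\QQ_p$ is isotropic for every exceptional prime $p$.
Then Conjectures~\ref{conj:V} and~\ref{conj:OG} hold for $X$.
In particular they hold if $\rho(X)\ge 4$ and the bilinear form on $\NS(X)$ has rank at least $2$ modulo every prime.
\end{coro}

\begin{coro}\label{cor:brauer}
Let $\alpha$ be a Brauer class of order $m$ on a projective K3 surface.
Let $X$ be a moduli space of stable $\alpha$-twisted sheaves or complexes, for a generic stability condition and a primitive Mukai vector $v$ with $v^2>0$.
Conjectures~\ref{conj:V} and~\ref{conj:OG} hold for $X$ in each of the following cases:
\begin{enumerate}[(i)]
\item $m^2$ divides the rank of $v$;
\item some algebraic Mukai vector of rank $m$ has square congruent to $0$ or $-2$ modulo $2m$. This is automatic if $m\le 2$.
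\end{enumerate}
\end{coro}

\subsection{Outline of the proof}\label{subsec:idea}

The stack of twisted sheaves with Mukai vector $u$ has virtual dimension $u^2$.
The useful property of the trivial bundle of rank $r$ is that it defines a substack of half that dimension, namely $-r^2$.
In its place we allow any family of twisted vector bundles which has constant second Chern character in the Chow group and has dimension at least $u^2/2$ as a stack.
We call this a Lagrangian family.

Suppose that $(S,\alpha)$ carries a Lagrangian family of rank $r$.
We map negative twists of its members to an arbitrary stable sheaf of rank $r$ and count the cokernels, in the manner of~\cite{Voi15}.
This proves both conjectures for all moduli spaces of rank $r$ on $(S,\alpha)$.
Conversely, a moduli space of large dimension with enough constant cycle Lagrangians provides a Lagrangian family.
Hence, on a given twisted K3 surface, the problem only depends on the rank.

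Now the rank of a Mukai vector is its pairing with an isotropic vector $f$, and every primitive isotropic vector of $N$ plays this role for some twisted K3 surface.
We may therefore translate $v$ by an element of $f^\perp$, then by an element of $f'^\perp$ for a second isotropic vector $f'$, and so on.
We are done once we reach a Lagrangian fibration or a rigid bundle.

\subsection{The remaining Mukai vectors}\label{subsec:remaining}

We do not settle the conjectures for every moduli space of twisted sheaves.
The group $N/N^\flat$ is cyclic of order dividing that of $\alpha$, and it can be non-trivial (Example~\ref{ex:bad}).
The method also gives nothing if $N$ is anisotropic, for instance if $\rho(X)=1$.


\section{Zero-cycles and twisted sheaves}\label{sec:prelim}

This section collects the facts that we need on K3 surfaces and their moduli spaces.
We then define the correspondences which we are going to construct.

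\subsection{Zero-cycles on a K3 surface}\label{subsec:K3}

Let $S$ be a projective K3 surface.
By~\cite{BV04}, all points on rational curves in $S$ have the same class $o_S\in\CH_0(S)$, and the product of two divisor classes is a multiple of $o_S$.
We set
\[
A(S):=\CH_0(S)_\QQ/\QQ\, o_S .
\]
Some sum of rational curves on $S$ is ample (Bogomolov--Mumford, see~\cite{BV04}), and rational curves are Zariski dense in $S$ \cite{CGL22}.
The group $\CH_0$ of a projective HK manifold is torsion free~\cite{Roi80}, so rational equivalence of points may be tested with rational coefficients.

Given a family of zero-cycles on $S$, the locus where its class in $A(S)$ takes a fixed value is a countable union of closed subsets.
If the base is smooth and the class is constant, then the family pulls back the $2$-form $\sigma_S$ to zero; this is Mumford's theorem~\cite{Mum68}.
In the same way, constant cycle subvarieties of a HK manifold of dimension $2n$ are isotropic.
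We call those of dimension $n$ \emph{constant cycle Lagrangians}.

The next lemma is due to Voisin~\cite{Voi15}. We include a proof.

\begin{lemm}\label{lem:voisin}
Let $Z\subset S^d$ be an irreducible locally closed subset of dimension at least $k$ on which $[x_1]+\dots+[x_d]\in A(S)$ has the constant value $\zeta$.
Then $\zeta$ is the sum of the classes of $d-k$ points.
\end{lemm}

\begin{proof}
We may assume that $Z$ is closed of dimension $k>0$, and that the first projection is not constant on $Z$.
By induction it suffices to find a subset of $S^{d-1}$ of dimension at least $k-1$ with the same value $\zeta$.

If $\mathrm{pr}_1(Z)$ is a curve, it meets a rational curve at a point $x$, and we take the fiber of $Z$ over $x$.

Suppose that $\mathrm{pr}_1(Z)=S$, and let $\pi\colon Z\to S^{d-1}$ forget the first coordinate.
A positive dimensional component of a fiber of $\pi$ projects to a constant cycle subvariety of $S$.
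This meets a rational curve, so its points have class $o_S$.
By Mumford's theorem a very general point of $S$ does not have class $o_S$.
Hence $\pi$ is quasi-finite on a dense open subset $Z^0\subset Z$.
We choose a rational curve $R$ meeting $\mathrm{pr}_1(Z^0)$, and we take $\pi(Z^0\cap \mathrm{pr}_1^{-1}(R))$.
\end{proof}

\subsection{Review of moduli spaces}\label{subsec:moduli}

Let $\alpha$ be a Brauer class on $S$, represented by $B\in H^2(S;\QQ)$.
The Mukai lattice $\wH(S,\alpha)$ is $H^*(S;\ZZ)$ with the form $(r,c,s)^2=c^2-2rs$ and the period $\sigma_S+B\wedge\sigma_S$, see~\cite{HS05}.
A vector $(r,c,s)$ has type $(1,1)$ if and only if $c-rB\in\NS(S)_\QQ$.
In particular the ranks $r$ which occur are the multiples of the order of $\alpha$.
An $\alpha$-twisted sheaf $E$ has a Mukai vector $v(E)$ of type $(1,1)$, and $\chi(E,F)=-(v(E),v(F))$.

For a primitive vector $w$ of type $(1,1)$ and positive rank, $M(w)$ denotes the moduli space of stable $\alpha$-twisted sheaves with Mukai vector $w$, with respect to a polarization $H$ which is generic for $w$.

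\begin{theo}\label{thm:moduli}
\leavevmode
\begin{enumerate}[(i)]
\item\label{mod:yos} \textup{(\cite[Theorems 3.16 and 3.19]{Yos06})} If $w^2=-2$ then $M(w)$ is a point. If $w^2>0$ it is a projective HK manifold of $\mathrm{K3}^{[n]}$-type with $2n=w^2+2$, and a quasi-universal family induces a Hodge isometry $w^\perp\cong H^2(M(w);\ZZ)$.
\item\label{mod:torelli} \textup{(\cite[Corollary 9.9]{Mar11}, \cite[Corollary 1.3]{BM14}, \cite[Section 4]{Huy17})} Two projective manifolds $X$, $X'$ of $\mathrm{K3}^{[n]}$-type are birational if and only if some Hodge isometry $\wH(X)\cong\wH(X')$ maps $H^2(X;\ZZ)$ onto $H^2(X';\ZZ)$. For a moduli space of stable sheaves or complexes on $(S,\alpha)$ with Mukai vector $w$, the pair $H^2\subset\wH$ is $w^\perp\subset\wH(S,\alpha)$.
\item\label{mod:models} \textup{(\cite[Lemma 2.6 and proof of Proposition 4.1]{Huy17})} Let $X$ be projective of $\mathrm{K3}^{[n]}$-type and let $f\in N$ be primitive and isotropic. There are a projective twisted K3 surface $(S_f,\alpha_f)$ and a Hodge isometry $\wH(X)\cong\wH(S_f,\alpha_f)$ mapping $f$ to $(0,0,1)$.
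\item\label{mod:fibration} \textup{(\cite[Theorem 1.5]{BM14})} If $w^2>0$ and $\NS(M(w))$ is isotropic, then $M(w)$ is birational to a projective HK manifold with a Lagrangian fibration over $\PP^n$.
\end{enumerate}
\end{theo}

We will also use that the Quot scheme of length $l$ quotients of a rank $r$ vector bundle on $S$ is irreducible of dimension $(r+1)l$ \cite{EL99}.
The same holds for twisted bundles, because $\alpha$ is trivial in an analytic neighborhood of any finite set.

On each twisted K3 surface we fix a non-zero twisted vector bundle $G$.
For a twisted sheaf $E$, the sheaf $E\otimes G^\vee$ is untwisted, and we let
\[
z(E):=\ch_2(E\otimes G^\vee)\in A(S).
\]
This class is additive in exact sequences.
It does not change if we tensor $E$ with a line bundle, since products of divisors vanish in $A(S)$.

Let $w^2>0$.
The classes $z(E)$, for $E\in M(w)$, are the fibers of a codimension $2$ cycle on $S\times M(w)$ with rational coefficients, obtained from a quasi-universal family.
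Up to a non-zero factor, this cycle pulls back $\sigma_S$ to the image of the period of $\wH(S,\alpha)$ under the isometry of Theorem~\ref{thm:moduli}\ref{mod:yos}, that is, to a symplectic form.

\begin{theo}[Marian--Zhao]\label{thm:MZ}
Two points $E,E'\in M(w)$ are rationally equivalent if and only if $z(E)=z(E')$.
\end{theo}

\begin{proof}
We recall why the argument of~\cite{MZ20} is insensitive to the twist; see also~\cite{CLZ24}.
The cycle just described gives the direct implication.
Conversely, let $z(E)=z(E')$.
As $E$ and $E'$ have the same Mukai vector, $E\otimes G^\vee$ and $E'\otimes G^\vee$ have the same class in $K_0(S)_\QQ$.
Since the class of $G\otimes G^\vee$ is invertible in that ring, $E$ and $E'$ have the same class in $K_0(S,\alpha)_\QQ$.

Let $\pi\colon P\to M(w)$ be a Brauer--Severi variety such that a universal sheaf $\cE$ exists on $S\times P$.
Markman's computation of the class of the diagonal \cite{Mar02}, which is valid in the Chow ring \cite{MZ20}, gives
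\[
[\pi^{-1}(E)]=c_{2n}\bigl(-R\mathrm{pr}_{P*}R\mathscr{H}om(\mathrm{pr}_S^*E,\cE)\bigr)\in\CH^{2n}(P)_\QQ .
\]
The right hand side only depends on the class of $E$ in $K_0(S,\alpha)_\QQ$.
We conclude by intersecting with the appropriate power of an ample class on $P$ and pushing forward.
\end{proof}

\subsection{Decompositions}\label{subsec:dec}

\begin{defi}\label{def:dec}
Let $X$ be a projective HK manifold of dimension $2n$.
A \emph{decomposition of $X$ over a K3 surface $S$} is a smooth projective variety $\Gamma$ with generically finite surjective morphisms $\varphi\colon\Gamma\to X$ and $\psi=(\psi_1,\dots,\psi_n)\colon\Gamma\to S^n$ such that:
\begin{enumerate}[(a)]
\item\label{dec:form} $\varphi^*\sigma_X=\sum_j\psi_j^*\sigma_S$ for a symplectic form $\sigma_X$ on $X$;
\item\label{dec:chow} the class of $\varphi(\gamma)$ in $\CH_0(X)$ only depends on $\sum_j[\psi_j(\gamma)]\in A(S)$.
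\end{enumerate}
We say that $X$ has \emph{enough Lagrangians} if the union of its constant cycle Lagrangians is Zariski dense.
\end{defi}

Since $\CH_0$ and holomorphic forms are birational invariants, both the existence of a decomposition and the property of having enough Lagrangians only depend on the birational class of $X$.

\begin{lemm}\label{lem:consequences}
If $X$ has a decomposition, then Conjectures~\ref{conj:V} and~\ref{conj:OG} hold for $X$, and $X$ has enough Lagrangians.
\end{lemm}

\begin{proof}
Let $\Gamma^0\subset\Gamma$ be any dense open subset on which $\varphi$ and $\psi$ are \'etale.
For a subvariety $Y\subset S^n$ meeting $\psi(\Gamma^0)$, let $Y_X$ be the closure of $\varphi(\Gamma^0\cap\psi^{-1}(Y))$.
It has pure dimension $\dim Y$.

By density of rational curves, there are rational curves $R_1,\dots,R_i$ such that $Y:=R_1\times\dots\times R_i\times S^{n-i}$ meets $\psi(\Gamma^0)$.
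Then $Y_X$ has codimension $i$.
It is swept out by the $i$-dimensional sets $(R_1\times\dots\times R_i\times\{y\})_X$, which are constant cycle by~\ref{dec:chow}.
This proves Conjecture~\ref{conj:V}.
Since $\Gamma^0$ can be taken arbitrarily small, the case $i=n$ shows that $X$ has enough Lagrangians.

Finally let $C_1,\dots,C_n$ move in a very ample linear system on $S$.
The sets $(C_1\times\dots\times C_n)_X$ sweep out $X$, and they are Lagrangian by~\ref{dec:form}.
\end{proof}

Our starting point is the construction of~\cite{Lin20}, in the following form.

\begin{lemm}\label{lem:lin}
If $w^2>0$ and $\NS(M(w))$ is isotropic, then $M(w)$ has enough Lagrangians.
\end{lemm}

\begin{proof}
By Theorem~\ref{thm:moduli}\ref{mod:fibration} we may replace $M(w)$ by a manifold $X$ with a Lagrangian fibration over $\PP^n$.
Let $h$ be an ample class, let $F$ be a smooth fiber, and let $e:=\deg(h^n\cdot F)$.
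The class $\xi:=\frac1e\, h^n\cdot[F]\in\CH_0(X)_\QQ$ does not depend on $F$.

Choose an origin on the abelian variety $F$ for which $h|_F$ is symmetric.
Then $(h|_F)^n=e[x]$ in $\CH_0(F)_\QQ$ for every torsion point $x$ (see~\cite[Lemma 3.4]{Lin20}).
Hence the set of points of $X$ of class $\xi$ is dense in every smooth fiber.
This set is a countable union of constant cycle subvarieties, each of dimension at most $n$.
Those which do not dominate $\PP^n$ miss a very general fiber.
The remaining ones have dimension $n$, and their union is Zariski dense.
\end{proof}


\section{Lagrangian families of vector bundles}\label{sec:families}

Throughout this section $(S,\alpha)$ is a fixed projective twisted K3 surface.
We introduce Lagrangian families and prove two results going in opposite directions, Propositions~\ref{prop:down} and~\ref{prop:up}.

\subsection{Definition and statements}\label{subsec:def}

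\begin{defi}\label{def:family}
A \emph{Lagrangian family} of rank $r>0$ is a family $\{V_t\}_{t\in T}$ of twisted vector bundles of rank $r$, with Mukai vector $u$ say, over an irreducible variety $T$, such that:
\begin{enumerate}[(a)]
\item $z(V_t)\in A(S)$ does not depend on $t$;
\item each isomorphism class occurs for at most finitely many $t$;
\item $\dim T-\dim\End(V_t)\ge u^2/2$ for every $t\in T$.
\end{enumerate}
We let $R(S,\alpha)\subset\ZZ_{>0}$ be the set of ranks of Lagrangian families.
\end{defi}

The bundles are not required to be stable, or even simple.
Tensoring a Lagrangian family with a line bundle gives a Lagrangian family.

\begin{prop}\label{prop:down}
Let $w$ be a primitive vector of type $(1,1)$ and rank $r>0$, with $w^2>0$.
If $r\in R(S,\alpha)$, then $M(w)$ has a decomposition over $S$.
\end{prop}

\begin{prop}\label{prop:up}
For each $r>0$ there is a constant $c(r)\ge0$ with the following property.
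Let $w$ be a primitive vector of type $(1,1)$ and rank $r$, with $w^2>c(r)$.
If $M(w)$ has enough Lagrangians, then $r\in R(S,\alpha)$.
\end{prop}

Before turning to their proofs we give two ways of producing Lagrangian families.

\begin{lemm}\label{lem:semigroup}
The set $R(S,\alpha)$ is closed under addition.
It contains the rank of every vector $s$ of type $(1,1)$ with $s^2=-2$ and positive rank.
\end{lemm}

\begin{proof}
Let $\{V_t\}_{t\in T}$ and $\{V'_{t'}\}_{t'\in T'}$ be Lagrangian families, with Mukai vectors $u$ and $u'$.
After tensoring the second one with a sufficiently negative line bundle, we have
\[
\Hom(V_t,V'_{t'})=0,\qquad \dim\Hom(V'_{t'},V_t)=-(u,u')
\]
for all $t$ and $t'$.
Therefore
\[
\dim(T\times T')-\dim\End(V_t\oplus V'_{t'})\ge\frac{u^2}{2}+\frac{u'^2}{2}+(u,u')=\frac{(u+u')^2}{2}.
\]
The class $z(V_t\oplus V'_{t'})$ is constant.
By the Krull--Schmidt theorem a bundle has finitely many direct summands up to isomorphism.
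Thus the direct sums form a Lagrangian family over $T\times T'$.

Next let $V$ be the unique point of $M(s)$.
It is locally free, because otherwise we could deform it by moving the support of $V^{\vee\vee}/V$.
As $\End(V)=\CC$ and $s^2/2=-1$, the single bundle $V$ is a Lagrangian family.
\end{proof}

\subsection{From Lagrangian families to decompositions}\label{subsec:down}

The dimension count below is modeled on Voisin's in~\cite{Voi15}.
The last step, which produces the correspondence, follows~\cite{OG13} and~\cite{SYZ20}.

\begin{proof}[Proof of Proposition~\ref{prop:down}]
Write $M:=M(w)$ and $2n:=w^2+2$.
Let $\{V_t\}_{t\in T}$ be a Lagrangian family of rank $r$.
After tensoring it with a sufficiently negative line bundle we may assume that, for all $E\in M$ and $t\in T$, the untwisted sheaf $V_t^\vee\otimes E$ is globally generated and has no higher cohomology.
We may also assume that the untwisted line bundle $L:=\det E\otimes(\det V_t)^{-1}$, which does not depend on $E$ or $t$, is ample.
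Let $u:=v(V_t)$ and $\zeta:=z(V_t)$, and write $L^2=2g-2$.
The vector $w-u$ has rank $0$ and square $L^2$, so
\begin{equation}\label{eq:genus}
g-n=\frac{u^2}{2}-(u,w).
\end{equation}

Let $M^0\subset M$ be the set of sheaves which are locally isomorphic, at every point $x$, either to $\cO^r$ or to $\cI_x\oplus\cO^{r-1}$.
It is constructible.
It is dense, since stability is open and the Quot schemes of $E^{\vee\vee}$ are irreducible.
We fix $E\in M^0$, and we claim that
\begin{equation}\label{eq:claim}
z(E)-\zeta=[x_1]+\dots+[x_n]\quad\text{in }A(S),\quad\text{for some }x_1,\dots,x_n\in S.
\end{equation}

\emph{The cokernels.}
The spaces $\Hom(V_t,E)$ form a vector bundle of rank $-(u,w)$ over $T$.
Let $Y$ be the open subset of pairs $(t,\theta)$ such that the determinant of $\theta\colon V_t\to E\subset E^{\vee\vee}$ defines a smooth curve $C\in|L|$.
Such a curve is connected, because $L$ is ample.
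The set $Y$ is not empty.
Indeed, where $E$ is locally free the degeneracy locus of a general $\theta$ is smooth by global generation and Bertini's theorem, as matrices of corank $2$ have codimension $4$.
At each of the finitely many other points $x$, global generation shows that the determinant of a general $\theta$ lies in $\cI_x\setminus\cI_x^2$.

For $(t,\theta)\in Y$ we have an exact sequence
\begin{equation}\label{eq:coker}
0\longrightarrow V_t\overset{\theta}{\longrightarrow} E\longrightarrow F\longrightarrow 0 .
\end{equation}
Since $V_t$ is locally free and $E$ is torsion free, $F$ has no subsheaf of dimension $0$.
Hence $F$ is a twisted line bundle on $C$, and $z(F)=z(E)-\zeta$.

By Serre duality $\Hom(E,V_t)=\Ext^1(E,V_t)=0$, so~\eqref{eq:coker} gives $\Hom(E,F)\cong\End(E)=\CC$.
It follows that the isomorphism class of $F$ determines the subsheaf $\theta(V_t)\subset E$.
This leaves finitely many possibilities for $t$, and for each of them it determines $\theta$ up to an automorphism of $V_t$.

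\emph{Passing to zero-cycles.}
The sheaf $F\otimes G^\vee$ is an untwisted vector bundle on $C$.
Let
\[
\eta:=\det(F\otimes G^\vee)\otimes L^{j}|_C ,
\]
where $j$ is chosen so that the degree $d$ of $\eta$, which is constant on $Y$, is at least $2g$ and at least $n$.
Replacing $F$ by $F\otimes\xi$, for a line bundle $\xi$ on $C$, replaces $\eta$ by $\eta\otimes\xi^{\rk G}$.
Thus $(C,\eta)$ determines $F$ up to finitely many choices.
Consider the morphism $(t,\theta)\mapsto(C,\eta)$ from $Y$ to the relative Picard scheme of the smooth curves in $|L|$.
We have shown that its fibers have dimension at most $\max_t\dim\End(V_t)$.
By Definition~\ref{def:family} and~\eqref{eq:genus}, its image has dimension at least
\[
\dim T-(u,w)-\max_t\dim\End(V_t)\ \ge\ \frac{u^2}{2}-(u,w)\ =\ g-n .
\]

The linear system $|\eta|$ has dimension $d-g$, and its general member $D$ is reduced.
Two distinct smooth curves in $|L|$ meet in at most $2g-2$ points, so the subset $D\subset S$ determines $C$ and $\eta$.
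The divisors $D$ therefore fill out a constructible subset of $S^{(d)}$ of dimension at least $(g-n)+(d-g)=d-n$.
By the Grothendieck--Riemann--Roch theorem for $C\subset S$, the class of $D$ in $\CH_0(S)_\QQ$ differs from $\ch_2(F\otimes G^\vee)$ by a multiple of $c_1(L)^2$.
Hence every such $D$ has class $z(E)-\zeta$ in $A(S)$.
Lemma~\ref{lem:voisin} now gives~\eqref{eq:claim}.

\emph{The correspondence.}
The set of $(E,x_1,\dots,x_n)\in M\times S^n$ satisfying the equality in~\eqref{eq:claim} is a countable union of closed subvarieties, and its projection contains $M^0$.
So one of these subvarieties dominates $M$.
After cutting it by general hyperplanes and resolving singularities, we get a smooth projective variety $\Gamma$ of dimension $2n$, a surjective morphism $\varphi\colon\Gamma\to M$, and a morphism $\psi\colon\Gamma\to S^n$, such that
\[
z(\varphi(\gamma))-\zeta=\sum_j[\psi_j(\gamma)]\qquad\text{for all }\gamma\in\Gamma .
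\]
Mumford's theorem gives $\varphi^*\sigma_M=\sum_j\psi_j^*\sigma_S$ for a symplectic form $\sigma_M$.
The left hand side is generically non-degenerate, so $\psi$ is generically finite and surjective.
Condition~\ref{dec:chow} of Definition~\ref{def:dec} holds by Theorem~\ref{thm:MZ}.
\end{proof}

\begin{rema}\label{rmk:filtration}
Since $\varphi$ is surjective, \eqref{eq:claim} holds for every $E\in M(w)$.
This is the twisted analogue, up to translation by the fixed class $\zeta$, of the statement on second Chern classes recalled in Case~\ref{known:moduli} of Section~\ref{subsec:known}.
\end{rema}

\subsection{From constant cycle Lagrangians to Lagrangian families}\label{subsec:up}

We need to know that the general sheaf in a moduli space of large dimension is locally free.
For untwisted sheaves this is well known, and the usual estimates apply here too.

\begin{lemm}\label{lem:locfree}
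For each $r\ge2$ there is a constant $c(r)\ge 0$ such that, if $w$ is primitive of type $(1,1)$ and rank $r$ and $w^2>c(r)$, then the general point of $M(w)$ is locally free.
\end{lemm}

\begin{proof}
Suppose first that the general point is not slope stable.
Then it fits into an exact sequence $0\to E_1\to E\to E_2\to0$, where the $E_i$ are torsion free and slope semistable, of the same slope and of ranks $r_i>0$.
Let $w_i:=v(E_i)$.
We recall that the space of morphisms between two slope semistable sheaves of the same slope has dimension at most the product of their ranks.
By Serre duality we get $w_i^2\ge-2r^2$.

One of the relative Quot schemes parametrizing these sequences dominates $M(w)$ (\'etale locally, so that a universal sheaf exists).
By generic smoothness we may choose the sequence so that $E_1$ follows every first order deformation of $E$.
This means that the composition
\[
\Ext^1(E,E)\longrightarrow\Ext^1(E_1,E)\longrightarrow\Ext^1(E_1,E_2)
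\]
vanishes.
The cokernels of the two maps embed in $\Hom(E,E_2)^\vee$ and $\End(E_1)^\vee$ respectively.
Hence
\[
(w_1,w_2)\le\dim\Ext^1(E_1,E_2)\le 2r^2 .
\]
The vector $r_2w_1-r_1w_2$ has rank $0$, and its degree $2$ component is orthogonal to $H$.
By the Hodge index theorem,
\[
r_2^2w_1^2+r_1^2w_2^2\le 2r_1r_2(w_1,w_2).
\]
Together these inequalities bound $w_1^2$, $w_2^2$, and hence $w^2$, from above by a constant $c(r)$.

Now let $w^2>c(r)$, so that the general point $E$ is slope stable, and let $l$ be the length of $E^{\vee\vee}/E$.
The bundle $E^{\vee\vee}$ is slope stable and its Mukai vector has square $w^2-2rl$.
The sheaves $E$ with a given $l$ thus depend on at most
\[
(w^2-2rl+2)+(r+1)l=\dim M(w)-(r-1)l
\]
parameters.
Therefore $l=0$ for general $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
If $r=1$, the double dual of a point of $M(w)$ is a line bundle, which is by itself a Lagrangian family; we set $c(1):=0$.

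Let $r\ge2$, and let $c(r)$ be as in Lemma~\ref{lem:locfree}.
Some constant cycle Lagrangian $Z\subset M(w)$ meets the open set of locally free sheaves.
Let $T$ be an irreducible variety, \'etale over the intersection of $Z$ with that open set, on which a universal sheaf exists.
The class $z$ is constant on $T$ by Theorem~\ref{thm:MZ}.
The bundles are simple, and $\dim T-1=w^2/2$.
So we have a Lagrangian family.
\end{proof}


\section{Proof of the Main Theorem}\label{sec:proof}

We now let the twisted K3 surface vary.
Let $X$, $N$ and $v$ be as in Section~\ref{subsec:main}, with $N$ isotropic.
Then $N$ has rank at least $3$, so the isotropic lines form a smooth irreducible quadric with a rational point.
Its rational points are Zariski dense, and they are dense among its $\QQ_p$-points for every $p$.
From now on orthogonal complements are taken in $N$, and isotropic vectors are understood to be non-zero.

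For each primitive isotropic $f\in N$ we fix $(S_f,\alpha_f)$ and an isometry as in Theorem~\ref{thm:moduli}\ref{mod:models}.
A vector $w\in N$ becomes a Mukai vector of rank $-(w,f)$.
If $w$ is primitive with $w^2>0$, we choose $f$ with $(w,f)\ne0$, and we let $X_w$ be the moduli space $M(\pm w)$ on $(S_f,\alpha_f)$, with the sign which makes the rank positive.
By Theorem~\ref{thm:moduli}\ref{mod:torelli} the birational class of $X_w$ does not depend on any choice, and $X_v$ is birational to $X$.

We set
\[
\Lambda_f:=\bigl\{w\in N \,:\, |(w,f)|\in R(S_f,\alpha_f)\cup\{0\}\bigr\}.
\]

\begin{prop}\label{prop:independent}
The set $\Lambda_f$ does not depend on $f$.
\end{prop}

\begin{proof}
Given two isotropic vectors there is a third one orthogonal to neither.
It is therefore enough to prove that $\Lambda_f\subset\Lambda_{f'}$ when $(f,f')\neq0$.
In that case $f$ and $f'$ span a plane of signature $(1,1)$, so $f^\perp\cap f'^\perp$ contains a primitive vector $h$ with $h^2>0$.

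Let $w\in\Lambda_f$.
We may assume that $r':=|(w,f')|$ is not zero; in particular $w$ is not proportional to $h$.
Write $w=ah+a'h'$, where $h,h'$ is a basis of the saturation of $\ZZ h+\ZZ w$.
Then $a'\ne0$, and $w+kh$ is primitive whenever $a+k$ is prime to $a'$.
Adding $kh$ changes neither $(w,f)$ nor $(w,f')$.
Taking $k$ large, we may thus assume that $w$ is primitive and that $w^2>c(r')$.

The manifold $X_w$ has enough Lagrangians.
If $(w,f)=0$, this is Lemma~\ref{lem:lin}, because $f\in w^\perp=\NS(X_w)$.
If $(w,f)\ne0$, it follows from Proposition~\ref{prop:down} on $(S_f,\alpha_f)$ and Lemma~\ref{lem:consequences}.
Now Proposition~\ref{prop:up}, applied on $(S_{f'},\alpha_{f'})$, gives $r'\in R(S_{f'},\alpha_{f'})$.
Hence $w\in\Lambda_{f'}$.
\end{proof}

We denote this set by $\Lambda$.
Let $N^0\subset N^\flat$ be the sum of the subgroups $f^\perp$, over all isotropic $f\in N$.
It has finite index in $N$, since it contains the orthogonal complements of two non-proportional vectors.

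\begin{prop}\label{prop:subgroup}
The set $\Lambda$ is a subgroup of $N$ containing $N^\flat$.
\end{prop}

\begin{proof}
The set $\Lambda_f$ contains $0$ and is stable under translation by $f^\perp$.
By Proposition~\ref{prop:independent}, $\Lambda$ is a union of cosets of $N^0$, and it contains $N^0$.

Fix $f$.
Every coset of $N^0$ has a representative $w$ with $(w,f)>0$.
Since $R(S_f,\alpha_f)$ is closed under addition by Lemma~\ref{lem:semigroup}, so is $\Lambda/N^0$.
A non-empty subset of a finite group which is closed under addition is a subgroup.

Finally let $s\in N$ have square $-2$.
If $(s,f)=0$ then $s\in\Lambda_f$ by definition.
Otherwise $s\in\Lambda_f$ by Lemma~\ref{lem:semigroup}, applied to $\pm s$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose a primitive isotropic $f$ with $(v,f)\ne0$.
By Proposition~\ref{prop:subgroup} we have $|(v,f)|\in R(S_f,\alpha_f)$.
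By Proposition~\ref{prop:down} the manifold $X_v$ has a decomposition over $S_f$, and hence so does $X$.
We conclude by Lemma~\ref{lem:consequences}.
\end{proof}


\section{The subgroup $N^\flat$}\label{sec:lattice}

In this section we compute $N^0$ one prime at a time, and we deduce the two corollaries.
We end with two examples.
Write $N_p:=N\otimes\ZZ_p$ and $N^0_p:=N^0\otimes\ZZ_p$.

\subsection{The local computation}\label{subsec:local}

\begin{lemm}\label{lem:approx}
The submodule $N^0_p$ is the sum of the orthogonal complements of all the isotropic vectors of $N_p$.
\end{lemm}

\begin{proof}
One inclusion is clear.
Let $f\in N_p$ be isotropic, let $x\in N_p$ be orthogonal to $f$, and choose $y\in N_p$ with $(f,y)\ne0$.
There are multiples $f_k\in N\otimes\QQ_p$ of isotropic vectors of $N$ which converge to $f$.
For $k$ large the vector
\[
x-\frac{(f_k,x)}{(f_k,y)}\,y
\]
belongs to $N_p$ and is orthogonal to $f_k$, so it belongs to $N^0_p$.
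These vectors converge to $x$, and $N^0_p$ is closed.
\end{proof}

\begin{prop}\label{prop:local}
If $p$ is not exceptional, then $N^0_p=N_p$.
\end{prop}

\begin{proof}
Recall that $b$ is the primitive rescaling of the bilinear form.
The hypothesis implies that $Q(x):=b(x,x)/2$ takes values in $\ZZ_p$ on $N_p$, and that $b$ has rank at least $2$ modulo $p$.
(For $p=2$, the reduction of $b$ is alternating and non-zero.)

Suppose that $N^0_p\ne N_p$.
The orthogonal complement of an isotropic vector of $N_p$ is saturated of corank $1$, so it reduces to a hyperplane of $N/pN$.
By Lemma~\ref{lem:approx} and Nakayama's lemma, all these hyperplanes coincide with the kernel of one linear form $\ell\ne0$.
In particular every isometry of $N_p$ preserves the line $\FF_p\ell$.

Let $x\in N_p$ be such that the reduction of $b(x,\cdot)$ does not lie in $\FF_p\ell$.
If $Q(x)\equiv0\pmod p$, Hensel's lemma gives an isotropic vector congruent to $x$.
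Its orthogonal complement reduces to the kernel of $b(x,\cdot)$, which is not $\ker\ell$, a contradiction.
Hence $Q(x)$ is a unit, and $y\mapsto y-Q(x)^{-1}b(x,y)\,x$ is an isometry of $N_p$.
It pulls back $\ell$ to
\[
\ell-\frac{\ell(x)}{Q(x)}\,b(x,\cdot).
\]
As this form lies in $\FF_p\ell$, we get $\ell(x)=0$.

Since $b$ has rank at least $2$ modulo $p$, the reductions of the vectors $x$ just considered form the complement of a proper subspace of $N/pN$.
They span $N/pN$, so $\ell=0$, which is absurd.
\end{proof}

\subsection{Proofs of the corollaries}\label{subsec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:lattice}]
We check that $v\in N^0_p$ for every $p$.
If $p$ is not exceptional, this is Proposition~\ref{prop:local}.
If $p$ is exceptional, then by hypothesis $v$ is orthogonal to an isotropic vector of $N_p$, and we apply Lemma~\ref{lem:approx}.
Thus $v\in N^0\subset N^\flat$, and the Main Theorem applies.

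For the last assertion, note that if the form on $\NS(X)$ has rank at least $2$ modulo every prime, then so does the form on $N$.
That form is then equal to $b$, and it is even.
So there are no exceptional primes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:brauer}]
Let $f:=(0,0,1)$ and let $u\in N$ have rank $m$, so that $N=\ZZ u+f^\perp$.
An isotropic vector is orthogonal to itself, and hence lies in $N^\flat$.

The vector $mu+\frac{u^2}{2}f$ is isotropic.
Therefore $mu\in N^\flat$, and $N^\flat$ contains every vector whose rank is divisible by $m^2$.
This proves (i), and it shows that $N/N^\flat$ is cyclic of order dividing $m$.

We have $(u+kf)^2=u^2-2km$.
In case (ii) we may thus choose $u$ with $u^2\in\{0,-2\}$, and then $N^\flat=N$.
\end{proof}

\subsection{Examples}\label{subsec:examples}

In both examples $\NS(S)=\ZZ h$, the class $\beta\in H^2(S;\ZZ)$ is a primitive vector in a hyperbolic plane orthogonal to $h$, and $\alpha$ is represented by $\beta/p$ for an odd prime $p$.
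The lattice $N$ has basis
\[
u=(p,\beta,0),\qquad h=(0,h,0),\qquad f=(0,0,1).
\]

\begin{exam}\label{ex:good}
Let $h^2=2p$ and $\beta^2=0$.
Then $N\cong U(p)\oplus\langle2p\rangle$, and all its pairings are divisible by $p$.
Thus there are no rigid stable objects, and no moduli space on $(S,\alpha)$ of dimension at least $4$ is birational to a moduli space on an untwisted K3 surface.
The form $b$ is $U\oplus\langle2\rangle$, so there are no exceptional primes, and the Main Theorem applies to every primitive Mukai vector of positive square.
For instance $M(u-2f)$ has dimension $4p+2$ and N\'eron--Severi lattice $\langle2p\rangle\oplus\langle-4p\rangle$.
This lattice is anisotropic, so none of the cases of Section~\ref{subsec:known} covers it.
\end{exam}

\begin{exam}\label{ex:bad}
Let $p=5$, $h^2=10$ and $\beta^2=4$.
Then
\[
(xu+yh+tf)^2=4x^2+10y^2-10xt ,
\]
which is never congruent to $-2$ modulo $5$.
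A primitive isotropic vector has the form $5xu+5yh+tf$ with $2x^2+5y^2=xt$ and $5\nmid t$.
These conditions imply that $5\nmid 4x-t$.
The pairing of such a vector with $x'u+y'h+t'f$ is congruent to $5(4x-t)x'$ modulo $25$, so it can only vanish if $5\mid x'$.
Hence $N^\flat$ has index $5$, and the Main Theorem does not apply to the sixfold $M(u)$.
By Propositions~\ref{prop:down} and~\ref{prop:subgroup}, a single Lagrangian family of rank $5$ would be enough to settle both conjectures for all the moduli spaces on this twisted surface.
\end{exam}


\end{document}
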